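\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\ZZ{{\mathbb Z}}
\newcommand\PP{{\mathbb P}}
\newcommand\la{\lambda}
\newcommand\La{\Lambda}
\newcommand\pd{\partial}
\newcommand\olc{\overline\lambda_{\mathrm c}}
\newcommand\pcsite{p_{\mathrm c}^{\mathrm{site}}}
\newcommand\pcbond{p_{\mathrm c}^{\mathrm{bond}}}

\title{Short proofs for alignment percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Percolation, one-choice model, independent model, ends}
\subjclass[2020]{60K35}

\begin{document}

\begin{abstract}
Short proofs are given of the two theorems of Beaton, Grimmett, and Holmes on
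the phase diagrams of the `one-choice' and `independent' models of alignment
percolation in $d\ge2$ dimensions. Uniqueness of the infinite cluster is
obtained by emptying a box and colouring the lines that cross it, existence by
a Peierls argument with one segment per block, and absence by counting paths.
The bounds are explicit, and the subcritical region of the independent model
is slightly enlarged.
\end{abstract}

\maketitle

\section{The two models}\label{sec:models}

Alignment percolation is a dependent percolation process on $\ZZ^d$ whose basic
objects are straight segments of random lengths. It was introduced in two
versions by Beaton, Grimmett, and Holmes \cite{BGH}, who found regions of the
parameter space with no infinite cluster, and regions with exactly one. Our
purpose is to prove their two main theorems in full by simpler arguments. The
chief saving is in the proof of uniqueness, where the absence of finite energy
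has to be overcome. We import only three textbook facts: the ergodicity of
product measures, the planar duality behind the Peierls argument, and the
inequalities \eqref{eq:classical} between critical probabilities.

It is convenient to build both models from independent marks on the sites. Let
$d\ge2$, $p\in(0,1]$, and $q=1-p$. We write $o$ for the origin of $\ZZ^d$, and
$e_1,\dots,e_d$ for the unit coordinate vectors. Each site, independently, is
\emph{vacant} with probability $q$; otherwise it is \emph{occupied} and carries
a random set of \emph{arrows}, chosen from the $2d$ directions $\pm e_i$. This
information is the \emph{mark} of the site.

A \emph{segment} is a straight lattice path whose two endvertices are occupied
and whose other sites are vacant. We discard the null event that some
axis-parallel half-line is entirely vacant, so that every edge lies in exactly
one segment. A segment and its edges are \emph{blue} if one or both of its
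endvertices has an arrow pointing along it. The blue edges form a subgraph $B$
of $\ZZ^d$, whose components are called \emph{clusters}.

\begin{example}[The one-choice model]
Each occupied site has exactly one arrow, with uniformly random direction. For
this model we set $\la=1-(1-\frac1{2d})^2$.
\end{example}

\begin{example}[The independent model]
Let $\la\in[0,1]$. Each occupied site has each of the $2d$ arrows independently
with probability $1-\sqrt{1-\la}$. Given the occupied set, the segments are
then blue independently with probability $\la$.
\end{example}

These are the models of \cite{BGH}. They have the following property in common.
\begin{itemize}
\item[(I)] Given the occupied set, pairwise disjoint segments are blue
independently, each with probability $\la$.
\end{itemize}
The number $N$ of infinite clusters is a translation-invariant function of the
marks, and is therefore a.s.\ constant.

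The theorems are stated in Section \ref{sec:main}, where we also compare the
present arguments with earlier ones. Sections \ref{sec:one}--\ref{sec:uniq}
contain the proofs.

\section{The main results}\label{sec:main}

\subsection{The one-choice model}

The first theorem is \cite[Thm 2.1]{BGH}, with values for the constants.

\begin{theorem}\label{thm:one}
Let $d\ge2$, $p_0=1-e^{-1/(6000d)}$, and $p_1=1-(2d)^{-4}$. In the one-choice
model,
\begin{itemize}
\item[(i)] $N=1$ a.s.\ when $0<p<p_0$,
\item[(ii)] $N=0$ a.s.\ when $p_1<p\le1$.
\end{itemize}
\end{theorem}

Part (ii) is proved in Section \ref{sec:one}, and part (i) in Section
\ref{sec:uniq}.

\begin{remark}
Uniqueness is proved in \cite{BGH} by surgery on a large ball. The segments
that meet the ball are dismantled case by case, so that the infinite clusters
stay disjoint, and then two or three disjoint paths are routed to a central
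segment. We work instead with the \emph{ends} of $B$. These survive any finite
alteration, so there is no disjointness to protect and there are no paths to
route. One lemma then excludes all values $N\ge2$, in both models. For
uniqueness without finite energy in a different, monotone, setting, see
\cite{PS}.

The existence proof of \cite{BGH} uses blocks with eight segments each, and the
domination theorem of \cite{LSS}. We keep their length scale $1/\log(1/q)$, but
need only one segment per block and no domination theorem.
\end{remark}

\subsection{The independent model}

Let $s=\pcsite$ and $b=\pcbond$ be the critical probabilities of site and bond
percolation on $\ZZ^d$. It is classical that
\begin{equation}\label{eq:classical}
0<b\le s\le 1-(1-b)^{2d}<1;
\end{equation}
see \cite[Thms 1.10, 1.33]{G99}. The next theorem contains
\cite[Thm 2.4]{BGH}.

\begin{theorem}\label{thm:ind}
Let $d\ge2$. The following hold in the independent model.
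\begin{itemize}
\item[(i)] If $\la<p/(2d-2+p)$, and in particular if $\la<p/(2d-1)$, then
$N=0$ a.s.
\item[(ii)] If $\la>3000\log(1/q)$, then $N=1$ a.s.
\item[(iii)] The function $\olc:(0,1]\to(0,1]$ given by
\begin{equation}\label{eq:curve}
\olc(p)=\min\left\{1,\ \frac sp,\ b+\frac{1-p}{(1-b)^{2d-1}}\right\}
\end{equation}
is Lipschitz continuous, is strictly decreasing on $[s,1]$, and has
$\olc(s)=1$ and $\olc(1)=b$. If $p>s$ and $\la>\olc(p)$, then $N=1$ a.s.
\end{itemize}
\end{theorem}

The proofs are in Sections \ref{sec:ind} and \ref{sec:uniq}.

\begin{remark}
The bound $p/(2d-1)$ is obtained in \cite{BGH} by an outline comparison with a
two-type branching process, for which we substitute a count of geodesics. Part
(iii) is stated there as the existence of a function with the listed
properties. The function used is the critical curve of mixed site--bond
percolation, whose regularity was proved by Chayes and Schonmann \cite{CS} with
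differential inequalities. We too compare with mixed percolation, but an
elementary coupling yields the upper bound \eqref{eq:curve} for that curve, and
this suffices.
\end{remark}

\begin{remark}
Hil\'ario and Ungaretti \cite{HU} have shown that, for every $p\in(0,1]$, there
is an infinite cluster when $\la$ is close enough to $1$. Their proof for $d=2$
is by multiscale renormalization. A shorter one is given in Remark
\ref{rem:HU}.
\end{remark}

\section{Proof of Theorem \ref{thm:one}(\textup{ii})}\label{sec:one}

Say that a site \emph{supports} an incident edge if the site is vacant or its
arrow points along that edge. Every blue edge is supported by one of its
endvertices. This is the comparison made in \cite{BGH} with the corrupted
compass model of Hirsch, Holmes, and Kleptsyn \cite{HHK}, and the following
count is a simplified form of the matrix bound used for that model.

Let $\gamma$ be a self-avoiding path from $o$ with $n$ edges. If $\gamma$ is
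blue, each of its edges may be assigned to an endvertex, the earlier or the
later, that supports it. Fix one of the $2^n$ assignments. An interior site of
$\gamma$ is assigned zero, one, or two edges, and it supports them with
respective probabilities
\[
1,\qquad a:=q+\frac p{2d},\qquad q,
\]
independently of the other sites. It is assigned one edge when its two edges
are assigned in the same sense. Summing over assignments, we obtain
\[
\PP(\gamma\text{ is blue})\le
\begin{pmatrix}1&1\end{pmatrix}
\begin{pmatrix}a&1\\ q&a\end{pmatrix}^{n-1}
\begin{pmatrix}1\\1\end{pmatrix}.
\]
The matrix has eigenvalues $a\pm\sqrt q$, and if $q<(2d)^{-4}$ then
\[
a+\sqrt q\le\frac1{2d}+\frac1{(2d)^2}+\frac1{(2d)^4}<\frac1{2d-1}.
\]
There are at most $2d(2d-1)^{n-1}$ choices for $\gamma$, so the mean number of
blue ones tends to $0$ as $n\to\infty$. Hence the cluster of $o$ is a.s.\
finite, and $N=0$ a.s. \qed

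\section{Proof of Theorem \ref{thm:ind}(\textup{i, iii})}\label{sec:ind}

\begin{proof}[Proof of Theorem \ref{thm:ind}(i)]
We count paths in the manner of Hammersley \cite{H57}, but only
\emph{geodesics}, that is, blue paths that are shortest in $B$ between their
endvertices. An infinite cluster at $o$ contains geodesics from $o$ of every
length.

Let $\gamma$ be a self-avoiding path from $o$ with $n$ edges. Call an interior
site of $\gamma$ a \emph{break} if it is occupied or $\gamma$ turns there. The
breaks cut $\gamma$ into pieces, each lying in a single segment. If $\gamma$ is
a geodesic, these segments are distinct: the unique shortest route between two
sites of a blue segment runs along that segment, and passes through no break.
Therefore, given the occupied set, $\gamma$ is a geodesic with probability at
most $\la^{1+\beta}$, where $\beta$ is the number of breaks.

On averaging $\la^\beta$ over the occupied set, each turn of $\gamma$
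contributes a factor $\la$, and each other interior site a factor $q+p\la$. At
each interior site there are at most $2d-2$ ways to turn, and one way to go
straight. The mean number of geodesics from $o$ with $n$ edges is thus at most
\[
2d\la\,\bigl[(2d-2)\la+q+p\la\bigr]^{n-1},
\]
which tends to $0$ if $(2d-2+p)\la<p$.
\end{proof}

In \emph{mixed percolation}, sites are occupied with probability $p$ and edges
are open with probability $\la$, all independently, and one retains the open
edges that have both endvertices occupied. Let $\theta(p,\la)$ be the
probability that $o$ lies in an infinite component, given that it is occupied.

\begin{lemma}\label{lem:mixed}
We have $\theta(p,\la)\ge\theta(p',\la')$ whenever
\begin{equation}\label{eq:mixed}
p\bigl[1-(1-\la)^k\bigr]\ge p'\bigl[1-(1-\la')^k\bigr],\qquad k=1,\dots,2d.
\end{equation}
\end{lemma}

The proof uses the familiar representation of a cascade by random thresholds
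(see, for example, \cite{KKT}). The case $(p',\la')=(p\la,1)$ goes back to
Hammersley \cite{H80}.

\begin{proof}
Enumerate the edges, and grow the component of $o$ as follows. At each step,
test the earliest untested edge that leads from a reached site to an unreached
site $v$; we reach $v$ if the edge is open and $v$ is occupied. No edge is
tested twice, so we may give each $v$ its own sequence of independent coins
with success probability $\la$, and use these in order for the tests into $v$.
Let $T_v$ be the index of the first success if $v$ is occupied, and
$T_v=\infty$ otherwise. The $T_v$, $v\ne o$, are independent, and
$\PP(T_v\le k)$ is the left side of \eqref{eq:mixed}.

A site $v$ is reached at the $T_v$th test into it, and, if it is never reached,
then all edges to it from reached sites are eventually tested. The reached set
is therefore the smallest set that contains $o$ and contains every $v\neq o$
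having at least $T_v$ neighbours in the set. This set is a decreasing function
of the variables $\min\{T_v,2d+1\}$. By \eqref{eq:mixed}, these variables are
stochastically smaller under $(p,\la)$ than under $(p',\la')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ind}(iii)]
The function $\olc$ is the minimum of the Lipschitz functions $\min\{1,s/p\}$
and $b+(1-p)(1-b)^{1-2d}$, both of which decrease strictly on $[s,1]$. Its
values at $s$ and $1$ follow from \eqref{eq:classical}.

As noted in \cite{BGH}, the blue edges with both endvertices occupied are
distributed as the retained edges of mixed percolation. Hence $N\ge1$ a.s.\ if
$\theta(p,\la)>0$. When $\la>\olc(p)$, there are two possibilities.

If $p\la>s$, then \eqref{eq:mixed} holds with $(p',\la')=(p\la,1)$, so that
$\theta(p,\la)\ge\theta(p\la,1)>0$.

Otherwise $(\la-b)(1-b)^{2d-1}>q$, and we may pick $\la'\in(b,\la)$ with
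$(\la-\la')(1-\la')^{2d-1}\ge q$. For $1\le k\le 2d$,
\[
(1-\la')^k-(1-\la)^k\ge(\la-\la')(1-\la')^{k-1}\ge q.
\]
This implies \eqref{eq:mixed} with $p'=1$, so that
$\theta(p,\la)\ge\theta(1,\la')>0$.

In both cases $N\ge1$ a.s., and $N=1$ a.s.\ by Theorem \ref{thm:uniq} below.
\end{proof}

\section{Proofs of Theorem \ref{thm:one}(\textup{i}) and
Theorem \ref{thm:ind}(\textup{ii})}\label{sec:uniq}

We begin with uniqueness, for the two models at once.

\begin{theorem}\label{thm:uniq}
In the one-choice model with $p<1$, and in the independent model with $\la>0$,
we have $N\le1$ a.s.
\end{theorem}

In the excluded cases $N=0$ a.s., by Theorems \ref{thm:one}(ii) and
\ref{thm:ind}(i).

Recall that an \emph{end} of $B$ is an equivalence class of infinite
self-avoiding blue paths, two paths being equivalent if, after the deletion of
any finite set of sites, they have tails in the same component. Each end
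belongs to one cluster, and each infinite cluster has at least one end. On
identifying paths with their tails, we see that altering finitely many edges
leaves the set of ends unchanged, although it may change the way in which they
are grouped into clusters.

The first lemma is the counting step of Burton and Keane \cite{BK}, which is
well known to require no finite energy. We recall the proof. Let
$\La_n=[-n,n]^d\cap\ZZ^d$.

\begin{lemma}\label{lem:BK}
Almost surely, no cluster has more than two ends.
\end{lemma}

\begin{proof}
Call a box \emph{branching} if it contains a connected subgraph $K$ of $B$
whose removal from its cluster leaves at least three infinite components. If
some cluster has more than two ends, then $\La_n$ is branching for all large
$n$. It suffices to show, for given $n$, that
$\delta:=\PP(\La_n\text{ is branching})$ is zero.

Pack $M^d$ disjoint translates of $\La_n$ into the interior of a box $\Delta$
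with $O(M^{d-1})$ boundary sites. Restrict $B$ to $\Delta$, and contract one
subgraph $K$ in each branching translate to a point. Take a spanning tree of
each component, and repeatedly delete leaves that are not boundary sites of
$\Delta$. Each contracted point separates three boundary sites of its tree from
one another, so it survives with degree at least $3$. A finite forest has no
more such vertices than it has leaves. Taking expectations gives
$\delta M^d=O(M^{d-1})$, whence $\delta=0$.
\end{proof}

A \emph{modification} of a configuration is obtained by replacing finitely many
of its marks by marks that have positive probability. A segment containing no
altered site remains a segment of the same colour. Thus a modification alters
only finitely many edges of $B$, and preserves the set of ends.

\begin{lemma}\label{lem:join}
In either case of Theorem \ref{thm:uniq}, any two or three ends of $B$ belong
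to a single cluster in some modification.
\end{lemma}

\begin{proof}
Represent the ends by paths $\pi_i$. Take $\La=\La_n$, with $n\ge2$ so large
that the $\pi_i$ start in $\La$ and have tails in distinct components of
$B\setminus\La$.

In the independent model, occupy every site of $\La$ and give it all $2d$
arrows. No blue edge is lost, and every edge of $\La$ becomes blue, as
required.

Now consider the one-choice model. Let $\pd\La$ be the set of sites outside
$\La$ that have a neighbour in $\La$, and let $R=\La\cup\pd\La$. A \emph{chord}
is a straight path that crosses $\La$ from one site of $\pd\La$ to another.
Each site of $\pd\La$ is an endvertex of exactly one chord. We shall re-mark
the sites of $R$.

First we secure the tails, choosing exit points much as in \cite{BGH}. Only
finitely many segments meet $R$, so $\pi_i$ has a last edge lying in such a
segment. Let $f_i$ be this segment, and $y_i$ the later endvertex of this edge.
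From $y_i$ onwards, $\pi_i$ uses only segments disjoint from $R$; in
particular, $y_i\notin R$. Let $z_i$ be the site of $f_i\cap R$ nearest to
$y_i$. Then $z_i\in\pd\La$, and the $z_i$ are distinct since they lie in
distinct components of $B\setminus\La$. Occupy $z_i$, with its arrow pointing
towards $y_i$. The sites strictly between $z_i$ and $y_i$ are vacant and
outside $R$. Therefore, \emph{however the rest of $R$ is marked}, $z_i$ is
joined in blue to the tail of $\pi_i$.

It remains to join the $z_i$ to one another. Make every site of $\La$ vacant,
and occupy every site of $\pd\La$ other than the $z_i$, with its arrow pointing
into $\La$. Each chord is now a segment, and it is blue unless both its
endvertices are among the $z_i$.

There is at most one such exceptional chord. If there is one, call it $L$, and
label its endvertices $z_1$, $z_2$. The chord of $z_3$, if present, meets $L$
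in at most one site, so we may find adjacent sites $u,v\in L\cap\La$ that avoid
it. Occupy $u$ and $v$, with arrows pointing along $L$ away from each other.
Every edge of $L$ except $(u,v)$ is now blue. Any other chord through $u$ or
$v$ is cut into two segments, and these are blue because both endvertices of
that chord point into $\La$.

In all cases, every edge of every chord is blue, with the possible exception of
one edge inside $\La$. Since $d\ge2$, the whole of $R$ lies in one cluster, and
so do the tails of the $\pi_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniq}]
Let $k\le\infty$ be the a.s.\ value of $N$. Call a configuration \emph{typical}
if $N=k$ and no cluster has more than two ends; by Lemma \ref{lem:BK}, this has
probability $1$. Overwriting a given finite set of marks by given values of
positive probability produces a configuration with the law of the model
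conditioned on those values, and this is a.s.\ typical. There are countably
many such operations, so there exists a configuration all of whose
modifications are typical.

This configuration has at most two ends, since otherwise Lemma \ref{lem:join}
would put three into one cluster. By the same lemma, it has a modification with
at most one infinite cluster. Hence $k\le1$.
\end{proof}

We come finally to existence. The proof uses nothing about the colouring beyond
property (I), and thus it yields also the general statement
\cite[Thm 5.3]{BGH}.

\begin{theorem}\label{thm:exist}
If $p\in(0,1)$ and $\la>3000\log(1/q)$, then a.s.\ there is an infinite blue
path in the plane $\ZZ^2\times\{0\}^{d-2}$.
\end{theorem}

Theorems \ref{thm:uniq} and \ref{thm:exist} give Theorem \ref{thm:ind}(ii) at
once. They give Theorem \ref{thm:one}(i) as well, since in the one-choice model
$\la\ge1/(2d)$, while $p<p_0$ means that $3000\log(1/q)<1/(2d)$.

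\begin{proof}[Proof of Theorem \ref{thm:exist}]
Let $\ell=\log(1/q)$ and $r=\lceil1/\ell\rceil$. Since $\ell<\la/3000$, we have
\begin{equation}\label{eq:r}
1\le r\ell<1.001,\qquad \la r>3000.
\end{equation}
Tile the plane with the cells $Q_x=rx+\{0,\dots,r-1\}^2$, $x\in\ZZ^2$. The
\emph{window} of $x$ is the strip of five consecutive cells centred at $Q_x$,
laid horizontally if $x_1+x_2$ is even and vertically if it is odd. Call $x$
\emph{good} if some blue segment joins the first cell of its window to the
last, and \emph{bad} otherwise.

Suppose $x$ and $y$ are good neighbours in $\ZZ^2$, with $x$ even. The cell
$Q_{(y_1,x_2)}$ is one of the middle three in both windows. The segment of $x$
covers a row of this cell, and the segment of $y$ covers a column, so the two
segments meet. It is therefore enough to find an infinite nearest-neighbour
cluster of good sites.

A window consists of $r$ parallel \emph{lanes}, each of $5r$ sites. A lane
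contains a segment from the first cell to the last if and only if its middle
$3r$ sites are vacant and each of its two outer parts has an occupied site.
This segment is then unique. By (I), disjoint lanes contain blue segments of
this type independently, each with probability
\[
\rho=\la q^{3r}(1-q^r)^2\ge\la e^{-3.003}(1-e^{-1})^2>\la/51.
\]
By \eqref{eq:r}, a given site is bad with probability
\[
(1-\rho)^r\le e^{-\rho r}<e^{-58}<10^{-25}.
\]
Among any $n$ sites of $\ZZ^2$, at least $n/25$ are congruent modulo $5$ in
both coordinates, and these have disjoint windows. Hence
\begin{equation}\label{eq:peierls}
\PP(\text{$n$ given sites are all bad})\le10^{-n}.
\end{equation}

We finish with the Peierls argument. By planar duality (see
\cite[Chap.\ 2]{K82}), if all good clusters are finite, then every box
$[-m,m]^2$ is surrounded by a $*$-circuit of bad sites, that is, a circuit in
which diagonal steps are allowed. Such a circuit has some length $n\ge m$ and
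passes through one of $(1,0),\dots,(n,0)$, so there are at most $n8^n$
candidates of length $n$. By \eqref{eq:peierls}, the probability that all good
clusters are finite is at most $\sum_{n\ge m}n(4/5)^n$, which tends to $0$ as
$m\to\infty$.
\end{proof}

\begin{remark}\label{rem:HU}
Consider the independent model with any $p\in(0,1]$. Fix one lane in each
window, and now call $x$ good if this lane has an occupied site in each outer
part and all the segments contained in it are blue. This event depends only on
the marks in the window, provides a straight blue path across the middle three
cells, and has probability at least $(1-q^r)^2\la^{5r}$. Taking $r$ large and
then $\la$ close to $1$, we obtain \eqref{eq:peierls} again. Thus $N=1$ a.s.\
for all $\la$ close enough to $1$, as was first shown in \cite{HU}.
\end{remark}

\end{document}
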